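\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\co}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gt}{\tilde{\gamma}}
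\newcommand{\bt}{\tilde{b}}
\newcommand{\ct}{\tilde{c}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Open Gromov-Witten theory for Lagrangians of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a relatively spin Lagrangian $L\subset X$ we study a classifying map from gauge equivalence classes of bounding pairs to an affine space. We prove that it is bijective over all coefficient rings if and only if the restriction $H^*(X;\R)\to H^*(L;\R)$ has the largest rank that the homology class of $L$ permits: full rank if $[L]\neq0$, and half rank if $[L]=0$. For arbitrary $L$ we reduce the fibers of the map to a finite-dimensional equation. We also classify all bounding pairs of a cohomologically incompressible Lagrangian, assuming neither $[L]=0$ nor separatedness. The results give open Gromov-Witten invariants for every orientable real Grassmannian.
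\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Genus zero open Gromov-Witten invariants of a Lagrangian $i:L\hookrightarrow X$ are the coefficients of a superpotential, which is a function on the set of bounding pairs modulo gauge equivalence. To extract numbers, one needs coordinates on this set. Solomon and Tukachinsky~\cite{ST2} found such coordinates when $L$ is a rational cohomology sphere. Tukachinsky~\cite[Theorem~1]{T} used periods of the open-closed map as coordinates, for separated bounding pairs and under two assumptions. The first is that $L$ is \emph{cohomologically incompressible}, meaning that $i^*:H^j(X;\R)\to H^j(L;\R)$ is onto for all $j<n=\dim L$. The second is that $[L]=0\in H_n(X;\R)$.

Together, these assumptions still force $L$ to be a cohomology sphere. Indeed, suppose $H^j(L;\R)\ne0$ with $0<j<n$. Poincar\'e duality and incompressibility give closed forms $\theta,\theta'$ on $X$ with $\int_L\theta\wedge\theta'\ne0$, so $[L]\neq0$. More generally, if $[L]=0$ then the image of $i^*$ is isotropic, and so has at most half the dimension of $H^*(L;\R)$.

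We go beyond cohomology spheres in both of the available directions. Theorem~\ref{thm:B} keeps incompressibility and drops the conditions on $[L]$ and on separatedness. Theorem~\ref{thm:A} allows the bulk deformation to have the same coefficients as the bounding chain, and gives a topological condition that is necessary and sufficient for the classifying map to be bijective. For $[L]=0$, the condition is that the image of $i^*$ has exactly half the dimension. Theorem~\ref{thm:C} makes no topological assumption.

The proofs combine two facts going back to~\cite{FOOO}. Obstruction classes in the image of $i^*$ can be removed by changing the bulk deformation. On the other hand, up to a contribution of spheres, obstruction classes are orthogonal to that image. A dual pair of facts governs uniqueness: deformations of a bounding chain in the image of $i^*$ are gauge trivial, while those not orthogonal to the image are detected by periods.

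\subsection{Setting}

Signs follow~\cite{ST1}. Cohomology has real coefficients unless stated otherwise.

\subsubsection{Basic notation and regularity assumptions}
Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$. Let $L$ be a closed connected Lagrangian with a relative spin structure, whose background class we call $w_{\mathfrak s}\in H^2(X;\Z/2)$. Fix a quotient $\Pi$ of $H_2(X,L;\Z)$ to which $\omega$ and the Maslov index $\mu$ descend, and let $\varpi:H_2(X;\Z)\to\Pi$ be the natural map.

For an $\omega$-tame $J$, write $\M_{k+1,l}(\beta)$ and $\M_{l+1}(\beta)$ for the moduli spaces of stable disks and spheres, with evaluation maps $evb_j,evi_j$ and $ev_j$. We work under the regularity assumptions of~\cite{ST1,ST2,ST3,T}: stable maps are regular, these spaces are smooth orbifolds (with corners in the case of disks), and $evb_0,ev_0$ are proper submersions. We take $J$ from a set $\J$ any two of whose elements are joined by a path in $\J$ for which the family moduli spaces satisfy the same assumptions. Only such paths are used. One may take $\J$ to be a single point.

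\subsubsection{Rings}
Let $\Lambda$ be the ring of sums $\sum_j a_jT^{\beta_j}$ with $a_j\in\R$, $\beta_j\in\Pi$, $\omega(\beta_j)\geq0$ and $\omega(\beta_j)\to\infty$. It is graded by $|T^\beta|=\mu(\beta)\in2\Z$. Let $\Lambda_c$ be the subring with exponents in the image of $\varpi$. A \emph{coefficient ring} is a graded-commutative ring
\[
R=\Lambda[[s_0,\ldots,s_M,t_0,\ldots,t_N]]
\]
on finitely many variables of arbitrary integer degrees. We allow any of the variables to be declared to square to zero, so that dual numbers are included. The bulk deformation will have coefficients in a subring $Q$, which is either $\Lambda_c[[t_0,\ldots,t_N]]$, as in~\cite{ST3,T}, or $R$ itself.

The valuation $\nu$ of a monomial is $\omega(\beta)$ plus the sum of the exponents of the variables. For a graded real vector space $U$, let $U_R$ be the completed graded tensor product. Its homogeneous elements are sums $u=\sum_\lambda\lambda u_\lambda$ over monomials, with $u_\lambda\in U$ and finitely many terms below any given valuation. Put $\nu(u)=\min\{\nu(\lambda):u_\lambda\ne0\}$. We write $\mI_RU$ for the elements of positive valuation, $|u|$ for the \emph{total} degree, and $(\;\cdot\;)_k$ for the part of total degree $k$. The same notation is used for $Q$. Our conventions are $d(\lambda u)=(-1)^{|\lambda|}\lambda\,du$ and $\int\lambda u=\lambda\int u$.

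Let $A^*(\cdot)$ denote differential forms, and set
\[
\Ah=\Big\{\eta\in A^*(X):\int_L\eta=0\Big\},\qquad \Hh=H^*(\Ah),\qquad
\langle\alpha,\alpha'\rangle=(-1)^{|\alpha'|}\int_L\alpha\wedge\alpha'.
\]

\subsubsection{Operations}
The operations of~\cite{ST1}, extended multilinearly over $R$, are
\begin{align*}
\q_{k,l}(\alpha;\eta)&=\delta_{k,1}\delta_{l,0}\,d\alpha_1+(-1)^{1+\sum_j j(|\alpha_j|+1)}\sum_\beta T^\beta (evb_0)_*\Big(\bigwedge_{j=1}^l evi_j^*\eta_j\wedge\bigwedge_{j=1}^k evb_j^*\alpha_j\Big),\\
\q_{-1,l}(\eta)&=\sum_\beta T^\beta\int_{\M_{0,l}(\beta)}\bigwedge_{j=1}^l evi_j^*\eta_j,\\
\q_{\emptyset,l}(\eta)&=\sum_{\beta\in H_2(X;\Z)}(-1)^{w_{\mathfrak s}(\beta)}T^{\varpi(\beta)}(ev_0)_*\bigwedge_{j=1}^l ev_j^*\eta_j .
\end{align*}
Here $\alpha_j\in A^*(L)_R$, $\eta_j\in A^*(X)_R$, and unstable terms are omitted. For $\gamma\in(\mI_RA^*(X))_2$ and $b\in(\mI_RA^*(L))_1$, put $\m_k^\gamma=\sum_l\frac1{l!}\q_{k,l}(\,\cdot\,;\gamma^{\otimes l})$ for $k\geq-1$, and $F_k=\m_k^\gamma(b^{\otimes k})$ for $k\ge0$. Define
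\[
F(\gamma,b)=\sum_{k\ge0}F_k,\qquad
\Omega(\gamma,b)=\m^\gamma_{-1}+\sum_{k\ge0}\frac{\langle F_k,b\rangle}{k+1},\qquad
\q^\gamma_{\emptyset,0}=\sum_{l\geq 0}\frac1{l!}\q_{\emptyset,l}(\gamma^{\otimes l}).
\]
Their derivatives with respect to $\gamma$ in the direction $\eta$ are denoted by
\[
\co^{\gamma,b}(\eta)\in A^*(L)_R,\qquad \p^{\gamma,b}(\eta)\in R,\qquad \q^\gamma_{\emptyset,1}(\eta)\in A^*(X)_R,
\]
respectively. For instance, $F(\gamma+\ep\eta,b)=F(\gamma,b)+\ep\,\co^{\gamma,b}(\eta)$ if $\ep^2=0$ and $|\ep|=2-|\eta|$. Up to sign, $\Omega$ is the superpotential and $\p^{\gamma,b}$ is the open-closed current of~\cite{GST,T}, viewed as a functional on forms.

\subsubsection{Bounding pairs}
A \textbf{bounding pair} with respect to $J$ consists of a closed $\gamma\in(\mI_Q\Ah)_2$ and $b\in(\mI_RA^*(L))_1$ such that
\[
F(\gamma,b)=c\cdot1\qquad\text{for some }c\in(\mI_R)_2 .
\]
A path $\{J_\tau\}_{\tau\in I}$, where $I=[0,1]$, gives operations on $I\times L$ and $I\times X$ by the same formulas. There $\int_L$ means integration over the fibers of $I\times L\to I$, and scalars lie in $A^*(I)_R$. A \textbf{pseudoisotopy} consists of such a path, a closed $\gt\in(\mI_QA^*(I\times X))_2$ with $\int_L\gt=0$, and $\bt\in(\mI_RA^*(I\times L))_1$, such that $F(\gt,\bt)=\ct\cdot1$ for a closed $\ct\in(\mI_RA^*(I))_2$. Its restrictions $j_0^*$ and $j_1^*$ to the two ends are bounding pairs with the same $c$, and they are called \textbf{gauge equivalent}. This is an equivalence relation, since pseudoisotopies can be reversed and, after reparameterization, concatenated. Let $\cB_Q$ be the set of equivalence classes.

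\subsection{Results}

\subsubsection{Lagrangians of maximal rank}
Define subspaces of $H^*(L)$ by
\[
V=i^*H^{<n}(X),\qquad
P=\begin{cases}V,&[L]=0,\\ H^0(L),&[L]\ne0.\end{cases}
\]
With respect to the Poincar\'e pairing we have $V\subset P^\perp$. Put $W=P^\perp/V$, so that
\[
\dim W=\begin{cases}\dim H^*(L)-2\rk i^*,&[L]=0,\\ \dim H^*(L)-\rk i^*,&[L]\neq0.\end{cases}
\]
We say that $L$ has \textbf{maximal rank} if $W=0$.

Choose closed homogeneous forms $\theta_0=1,\theta_1,\ldots,\theta_r$ on $X$ whose classes restrict to a basis of $V$. Let $\Theta\subset\Ah$ be the span of $\theta_1,\ldots,\theta_r$; it injects into $\Hh$. Put $\rho=\dim P-1$, so that $\theta_0,\ldots,\theta_\rho$ give a basis of $P$. If $[L]=0$, choose a smooth real $(n+1)$-chain $\Sigma$ in $X$ with $\partial\Sigma=L$. Otherwise put $\Sigma=0$. The \emph{periods} of a pair are
\[
p_m(\gamma,b)=\p^{\gamma,b}(\theta_m)+(-1)^n\int_\Sigma\q^\gamma_{\emptyset,1}(\theta_m),\qquad 0\le m\le\rho.
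\]
For $[L]=0$ these are the periods of~\cite{T}, up to sign conventions. For $[L]\neq0$ the only period is $p_0=\int_Lb$. Taking $Q=R$, we define the classifying map
\begin{gather*}
\Xi:\cB_R\longrightarrow\big(\mI_R(\Hh/\Theta)\big)_2\oplus\bigoplus_{m=0}^\rho(\mI_R)_{1-n+|\theta_m|},\\
\Xi(\gamma,b)=\big([\gamma]\bmod\Theta,\ p_0(\gamma,b),\ldots,p_\rho(\gamma,b)\big).
\end{gather*}
One cannot prescribe all of $[\gamma]$. For example, $\gamma=t\theta_m$ with $m\geq1$ has no bounding chain, as the coefficient of $t$ in $F$ shows.

\begin{thm}[Classification]\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ has maximal rank.
\item[(b)] $\Xi$ is bijective for every coefficient ring.
\item[(c)] $L$ admits a bounding pair, and $\Xi$ is injective for every coefficient ring.
\end{enumerate}
Moreover, suppose that $[L]=0$, that $L$ admits a bounding pair, and that $L$ does not have maximal rank. Then over a ring $\Lambda[\ep]/(\ep^2)$ there are two inequivalent bounding pairs with the same $\gamma$, $c$ and $\Omega$, and with the same $\p^{\gamma,b}(\theta)$ for every closed form $\theta$ on $X$.
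\end{thm}

By the last assertion, using more periods would not enlarge the class of null-homologous Lagrangians covered.

\subsubsection{Cohomologically incompressible Lagrangians}
For incompressible $L$ we can also keep the smaller ring $Q$ of~\cite{T}. Put
\[
G_m(\gamma)=\int_L\q^\gamma_{\emptyset,1}(\theta_m),\qquad
\cE_Q=\big\{[\gamma]\in(\mI_Q\Hh)_2:\ G_1(\gamma)=\cdots=G_r(\gamma)=0\big\}.
\]
The series $G_m$ generates the closed Gromov-Witten invariants with constraints $PD[L]$, $\theta_m,\gamma,\ldots,\gamma$. So $\cE_Q$ is defined without reference to disks.

\begin{thm}[Classification -- incompressible case]\label{thm:B}
Suppose $i^*:H^j(X)\to H^j(L)$ is onto for all $j<n$, and let $Q$ be $\Lambda_c[[t_0,\ldots,t_N]]$ or $R$. Then the map
\begin{gather*}
\cB_Q\longrightarrow\cE_Q\times(\mI_R)_{1-n}\times\prod_{m=1}^r(\mI_R/\mI_Q)_{1-n+|\theta_m|},\\
(\gamma,b)\longmapsto\Big([\gamma],\ \int_Lb,\ \big(\p^{\gamma,b}(\theta_m)\bmod\mI_Q\big)_{m=1}^r\Big),
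\end{gather*}
is well defined and bijective. The projection $\cE_Q\to(\mI_Q(\Hh/\Theta))_2$ is bijective as well.
\end{thm}

\begin{rem}
Under the assumptions of~\cite[Theorem~1]{T} we have $r=0$, $\cE_Q=(\mI_Q\Hh)_2$, and $p_0=\int_Lb+(-1)^n\int_\Sigma\gamma$. So Theorem~\ref{thm:B} says that $([\gamma],p_0)$ is a bijection onto the classifying space of~\cite{T}. The separated pairs are those with $\int_Lb\in\Lambda[[s_0,\ldots,s_M]]$, and they are classified by restricting the second factor in Theorem~\ref{thm:B}. To fill the whole classifying space, one must in general admit non-separated pairs.
\end{rem}

\subsubsection{Arbitrary Lagrangians}
In general, the failure of $\Xi$ to be bijective is controlled by $W$.

\begin{thm}[Reduction to $W$]\label{thm:C}
Let $L$ be arbitrary and fix $J\in\J$. Let $z$ range over the target of $\Xi$, and $w$ over $(\mI_RW)_1$. There are formal power series $\gamma(z,w)$, $b(z,w)$ and $\kappa(z,w)$ over $\Lambda$ in the coordinates of $(z,w)$, with $\kappa(z,w)\in(\mI_RW)_2$, such that the following hold for every $R$.
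\begin{enumerate}
\item[(a)] $(\gamma(z,w),b(z,w))$ is a bounding pair with respect to $J$ if and only if $\kappa(z,w)=0$. In that case its image under $\Xi$ is $z$.
\item[(b)] Every class in $\Xi^{-1}(z)$ contains a pair of this form.
\end{enumerate}
In particular, $\Xi$ is surjective if $(\mI_RW)_2=0$, and injective if $(\mI_RW)_1=0$.
\end{thm}

For $W\ne0$, we do not determine which zeros of $\kappa$ are gauge equivalent.

\subsubsection{Examples}
Let $L=\Gr_k(\R^{2\ell})\subset X=\Gr_k(\mathbb C^{2\ell})$ with $0<k<2\ell$. These are the orientable real Grassmannians. They satisfy the regularity assumptions for the standard $J$; see~\cite[Section~1.2]{ST1}. Let $S$ be the tautological bundle on $L$. By the splitting principle, $w(TL)=w(S)^{2\ell}/w(S\otimes S)$ is a square. Hence $w_2(TL)$ is a multiple of $w_1(S)^2$, which is restricted from $X$, and $L$ is relatively spin.

The Pontryagin classes of $S$ are, up to sign, restrictions of Chern classes. If $k$ is even, they generate $H^*(L)$. If $k$ is odd, $H^*(L)$ is the tensor product of the subalgebra they generate with an exterior algebra on one generator~\cite{Tak}, \cite[Corollary~5.26]{He}. In the second case $n$ is odd, so $[L]=0$. Thus \emph{every orientable real Grassmannian has maximal rank}. For $\ell\geq3$ and $2\le k\le2\ell-2$ we have $n>4$ and $H^4(L)\neq0$, so none of the classification theorems of~\cite{ST2,T,KS} applies, including their real versions.

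Further examples come from the K\"unneth formula. A product of Lagrangians of maximal rank, at most one of them null-homologous, has maximal rank.

\subsection{Context}

\subsubsection{Related results}
Fukaya, Oh, Ohta and Ono constrain obstruction classes using the open-closed map in~\cite[Theorem~3.8.11]{FOOO}, and remove them by bulk deformation in~\cite[Theorem~3.8.41]{FOOO}. The first argument is a counterpart of Bloch's semiregularity~\cite{Bl}. Lekili and Sheridan~\cite[Section~3]{LS} discuss a criterion of this type involving two-point closed invariants. Our Lemma~\ref{lm:obs} and the existence part of Theorem~\ref{thm:B} are versions of these results.

The use of periods as coordinates is taken from~\cite{T}, where the correction by spheres is credited to Giterman and Solomon. The corresponding correction of the superpotential appears in~\cite{J,F2,ST3}. Working with $\q_{-1}$ in place of currents is suggested in~\cite{T}; compare~\cite{H}. Transporting bounding chains along a pseudoisotopy goes back to Fukaya~\cite{F1}, and our use of Hodge theory follows Kuranishi's method. What is added here is the classification beyond cohomology spheres, the half-rank condition together with its necessity, and the reduction to $W$.

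Kosloff and Solomon~\cite{KS} obtain a classification with a non-commutative parameter, under cohomological assumptions like those of~\cite{ST2}. Hirschi and Hugtenburg~\cite{HH} construct the $\q$ operations without regularity assumptions, and define invariants once a bounding pair is given. Our arguments use only formal properties of the operations, so we expect them to apply in that setting, but we do not verify this here.

\subsubsection{Application in open Gromov-Witten theory}
Suppose $L$ has maximal rank. Choose a homogeneous basis $\Gamma_0,\ldots,\Gamma_N$ of $\Hh/\Theta$. Take variables with $|t_j|=2-|\Gamma_j|$ and $|s_m|=1-n+|\theta_m|$ for $0\le m\le\rho$.

If $[L]=0$, Theorem~\ref{thm:A} gives a unique class with $\Xi=(\sum t_j\Gamma_j,s_0,\ldots,s_r)$. By Lemma~\ref{lm:invt}, the series
\[
\Ob=\Omega(\gamma,b)+(-1)^n\int_\Sigma\q^\gamma_{\emptyset,0}\in R
\]
depends only on this class. If $[L]\ne0$, take $Q=\Lambda_c[[t_0,\ldots,t_N]]$. Theorem~\ref{thm:B} gives a unique class with $[\gamma]\equiv\sum t_j\Gamma_j$ modulo $\Theta$, with $\int_Lb=s_0$, and with the remaining coordinates zero. By the same lemma, $\Omega\in R/Q$ depends only on this class. In both cases the coefficients are open Gromov-Witten invariants. They are independent of $J\in\J$ and of the representative pair. As in~\cite{T}, they may depend on the choices of $\theta_m$ and $\Sigma$.

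\section{Background}

\subsection{Operators}\label{ssec:ops}

Unless stated otherwise, this subsection applies both to a fixed $J$ and to a path. For a fixed $J$, the differential of a scalar is zero. The operations for a path restrict under $j_0^*,j_1^*$ to those of its endpoints. Let $\gamma$ and $b$ have positive valuation and degrees $2$ and $1$. We do not yet assume that $\gamma$ is closed or that $\int_L\gamma=0$. We drop the superscripts $\gamma,b$ when they are clear, and put
\[
\delta a=\sum_{k,k'\ge0}\m^\gamma_{k+k'+1}(b^{\otimes k},a,b^{\otimes k'}),\qquad
\co_k(\eta)=\sum_{l\ge0}\frac1{l!}\q_{k,l+1}(b^{\otimes k};\eta,\gamma^{\otimes l}),\quad k\geq-1,
\]
where there are no boundary inputs for $k=-1$. Thus
\[
\co=\sum_{k\ge0}\co_k,\qquad \p(\eta)=\co_{-1}(\eta)+\sum_{k\ge0}\frac{\langle\co_k(\eta),b\rangle}{k+1}.
\]
These two maps are left linear over scalars $f$, while $\delta(fa)=df\,a+(-1)^{|f|}f\,\delta a$. If $\ep^2=0$ and $|\ep a|=1$, then $F(\gamma,b+\ep a)=F(\gamma,b)+\delta(\ep a)$.

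We use the following properties. For disks they are proved in~\cite[Propositions~2.4, 2.5 and Sections~3, 4]{ST1}. For spheres they are standard; see~\cite[Section~2.3]{ST3}.

\smallskip\noindent\emph{Structure equations.} For $k\ge0$,
\begin{align}
\co_k(d\gamma)&=\sum_{k_1+k_2=k+1}\ \sum_{j=1}^{k_1}\m^\gamma_{k_1}(b^{\otimes j-1},F_{k_2},b^{\otimes k_1-j}),\label{eq:str}\\
\co_{-1}(d\gamma)&=d\m^\gamma_{-1}+\tfrac12\langle F_0,F_0\rangle-\int_L\q^\gamma_{\emptyset,0}.\label{eq:str-1}
\end{align}
The operations $\q_{\emptyset,l}$ take closed forms to closed forms.

\smallskip\noindent\emph{Cyclicity.} With $\sigma=(|\alpha_{k+1}|+1)\sum_{j\le k}(|\alpha_j|+1)$,
\[
\langle\m^\gamma_k(\alpha_1,\ldots,\alpha_k),\alpha_{k+1}\rangle
=(-1)^\sigma\langle\m^\gamma_k(\alpha_{k+1},\alpha_1,\ldots,\alpha_{k-1}),\alpha_k\rangle+\delta_{k,1}\,d\langle\alpha_1,\alpha_2\rangle .
\]

\smallskip\noindent\emph{Unit and fundamental class.} We have
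\begin{equation}\label{eq:unit}
\delta1=0,\qquad\co(1)=-1,\qquad\p(1)=\int_Lb,\qquad\q^\gamma_{\emptyset,1}(1)=\gamma.
\end{equation}

\smallskip\noindent\emph{Energy zero.} Up to the contributions of classes $\beta\neq0$,
\begin{equation}\label{eq:zero}
F\approx db-i^*\gamma,\quad\delta\approx d,\quad\co(\eta)\approx-i^*\eta,\quad\p(\eta)\approx\int_L\eta\wedge b,\quad\q^\gamma_{\emptyset,1}(\eta)\approx\eta\wedge\gamma .
\end{equation}

\smallskip
We will need the next identities for pairs that are not bounding, so we derive them.

\begin{lm}\label{lm:master}
For every closed scalar $c$,
\begin{gather}
\delta(F-c\cdot1)=\co(d\gamma),\label{eq:bianchi}\\
\p(d\gamma)=d\Omega+\frac12\int_LF\wedge F-\int_L\q^\gamma_{\emptyset,0}.\label{eq:master}
\end{gather}
If $\gamma$ and $\theta$ are closed, then
\begin{gather}
(-1)^{|\theta|}d\p(\theta)=\int_L\q^\gamma_{\emptyset,1}(\theta)-\int_L\co(\theta)\wedge F,\label{eq:dp}\\
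\int_LF=d\int_Lb-\int_L\gamma,\qquad\int_L\co(\theta)=-\int_L\theta.\label{eq:top}
\end{gather}
\end{lm}

\begin{proof}
Summing~\eqref{eq:str} over $k$ and using $\delta(c\cdot1)=dc=0$ gives~\eqref{eq:bianchi}. Next, pair~\eqref{eq:str} with $b$. By cyclicity, with no signs because $|b|=1$,
\[
\langle\co_k(d\gamma),b\rangle=d\langle F_k,b\rangle+\sum_{k_1+k_2=k+1}k_1\langle F_{k_1},F_{k_2}\rangle .
\]
The pairing is symmetric on elements of even degree, so $k_1$ may be replaced by $(k+1)/2$ in the sum. Divide by $k+1$, sum over $k\geq0$, and add~\eqref{eq:str-1}. This gives~\eqref{eq:master}.

Equation~\eqref{eq:dp} is the coefficient of $\ep$ in~\eqref{eq:master} for $\gamma+\ep\theta$. Its case $\theta=1$ is the first equation in~\eqref{eq:top}, by~\eqref{eq:unit}. Differentiating that equation with respect to $\gamma$ gives the second.
\end{proof}

\begin{lm}\label{lm:linear}
\begin{enumerate}
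\item[(a)] For a bounding pair or a pseudoisotopy, $\delta^2=0$ and $\delta\co(\eta)=\co(d\eta)$.
\item[(b)] For a fixed $J$, we have $\int_L\delta a\wedge a'=\pm\int_La\wedge\delta a'$. If $\ep^2=0$ and $|\ep a|=1$, then
\[
\Omega(\gamma,b+\ep a)=\Omega(\gamma,b)+\langle F,\ep a\rangle,\qquad
\p^{\gamma,b+\ep a}(\eta)=\p^{\gamma,b}(\eta)+\langle\co(\eta),\ep a\rangle .
\]
\end{enumerate}
\end{lm}

\begin{proof}
For (a), take the coefficient of $\ep$ in~\eqref{eq:bianchi} for $(\gamma,b+\ep a)$ and for $(\gamma+\ep\eta,b)$. The first two identities in (b) follow from cyclicity. The third is the derivative of the second with respect to $\gamma$.
\end{proof}

\subsection{Filtrations}

By Gromov compactness, for a given $J$ or path there is $\hbar>0$ such that every nonconstant stable map has energy at least $\hbar$. Call a map $N$ \textbf{contracting} if
\[
\nu\big(N(u)-N(v)\big)\ge\nu(u-v)+\hbar\qquad\text{for all }u,v.
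\]
Constant maps are contracting. So are all the terms omitted in~\eqref{eq:zero}, as functions of all their arguments.

\begin{lm}\label{lm:inv}
Let $A$ be a valuation preserving linear isomorphism between finite direct sums of spaces of the form $(\mI_RU)_k$, $(\mI_QU)_k$ or $(U_R)_k$. If $N$ is a contracting map between the same spaces, then $A+N$ is bijective.
\end{lm}

\begin{proof}
These spaces are complete for the metric $e^{-\nu(u-v)}$. The solutions of $Au+N(u)=y$ are the fixed points of the contraction $u\mapsto A^{-1}(y-N(u))$.
\end{proof}

A \textbf{leading coefficient} of $u=\sum\lambda u_\lambda$ is a nonzero $u_\lambda$ with $\nu(\lambda)=\nu(u)$. Every nonzero $u$ has one.

\subsection{Forms}\label{ssec:hodge}

Fix a metric on $L$, and write $A^*(L)=\cH\oplus\cD\oplus\cN$ for the decomposition into harmonic, exact and coexact forms. The closed forms are $\cH\oplus\cD$, and $d:\cN\to\cD$ is bijective. Since the Hodge star takes $\cN$ to $\cD$,
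\begin{equation}\label{eq:orth}
\int_L\alpha\wedge g=0\qquad\text{for }\alpha\in\cH\oplus\cN,\ g\in\cN .
\end{equation}
Identify $\cH$ with $H^*(L)$ and choose graded complements so that
\[
P^\perp=V\oplus W,\qquad\cH=V\oplus W\oplus P'.
\]
Then $P'$ is perfectly paired with $P$. Let $\pi$, $\pi_W$ and $\pi_\cD$ be the resulting projections of $A^*(L)$ onto $V\oplus\cD$, $W$ and $\cD$. By the choice of the $\theta_m$, the map
\begin{equation}\label{eq:iso}
\cN\oplus\Theta\oplus\R\longrightarrow V\oplus\cD,\qquad(a,\vartheta,e)\longmapsto da+i^*\vartheta+e\cdot1,
\end{equation}
is an isomorphism.

On $I\times L$, $I\times X$ and $I$, let $h=\int_0^\tau\iota_{\partial_\tau}$ be the usual homotopy operator. It satisfies $j_0^*h=0$ and $(dh+hd)\eta=\eta-j_0^*\eta$, and it preserves the condition $\int_L\eta=0$.

\subsection{Obstruction theory}

\begin{lm}\label{lm:obs}
Fix $J$. Let $\gamma\in(\mI_R\Ah)_2$ be closed, let $b\in(\mI_RA^*(L))_1$ and $c\in(\mI_R)_2$, and let $o$ be a leading coefficient of $E=F(\gamma,b)-c\cdot1$. Then $do=0$, and $\int_L\theta_m\wedge o=0$ for every $m$ with $G_m(\gamma)=0$. In particular, $[o]\in P^\perp$.
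\end{lm}

\begin{proof}
By~\eqref{eq:bianchi} we have $\delta E=0$, so $do=0$ by~\eqref{eq:zero}. Since $|\theta_m|<n$, equation~\eqref{eq:top} gives $\int_L\co(\theta_m)=0$. Therefore~\eqref{eq:dp} reads
\begin{equation}\label{eq:semireg}
\int_L\co(\theta_m)\wedge E=G_m(\gamma).
\end{equation}
If $o$ is the coefficient of $\lambda$ in $E$, then the coefficient of $\lambda$ on the left is $\pm\int_L\theta_m\wedge o$. This proves the second claim. Finally, $G_0(\gamma)=\int_L\gamma=0$. If $[L]=0$, every $G_m(\gamma)$ vanishes, being the integral over $L$ of a closed form on $X$.
\end{proof}

All the pseudoisotopies we construct come from the next proposition.

\begin{prop}\label{prop:flow}
Let $\{J_\tau\}$ be a path and $(\gamma,b)$ a bounding pair with respect to $J_0$. For all
\[
\xi\in(\mI_Q\Ah)_1,\qquad a\in(\mI_RA^*(L))_0,\qquad e\in(\mI_R)_1,
\]
there is a pseudoisotopy with $\gt=\gamma+d(\tau\xi)$ from $(\gamma,b)$ to a bounding pair $(\gamma+d\xi,b_1)$ with respect to $J_1$, such that
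\[
b_1=b+da+i^*\xi+e\cdot1+N(\xi,a,e)
\]
with $N$ contracting.
\end{prop}

\begin{proof}
The form $\gt$ is closed and $\int_L\gt=0$. Put $\ct=c+d\tau\,e$, which is closed. We look for $\bt=b_\tau+d\tau\wedge a$, where $b_\tau$ has no $d\tau$ component. By~\eqref{eq:zero}, the $d\tau$ component of $E=F(\gt,\bt)-\ct\cdot1$ is
\[
\partial_\tau b_\tau-da-i^*\xi-e\cdot1+K_\tau,
\]
where $K$ is a contracting function of $(\{b_\tau\},\xi,a)$. Apply Lemma~\ref{lm:inv} on the space of forms on $I\times L$ without $d\tau$ component. It gives a unique solution of
\[
b_\tau=b+\tau(da+i^*\xi+e\cdot1)-\int_0^\tau K_{\tau'}\,d\tau'.
\]
Subtracting two such equations shows that the difference of two solutions has valuation at least that of the difference of their parameters $(\xi,a,e)$. Hence $N=-\int_0^1K_{\tau'}d\tau'$ is contracting.

By construction, $E$ has no $d\tau$ component and $j_0^*E=0$. By~\eqref{eq:bianchi}, $\delta E=0$. A leading coefficient of $E$ would thus be a closed form on $I\times L$ without $d\tau$ component. Such a form is independent of $\tau$. As it vanishes at $\tau=0$, it would be zero. So $E=0$.
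\end{proof}

\section{Proof of the classification theorem}

We prove Theorems~\ref{thm:A} and~\ref{thm:C} together. Section~\ref{ssec:def} applies to either choice of $Q$. In the rest of this section, $Q=R$.

\subsection{Well-definedness of the classifying map}\label{ssec:def}

\begin{lm}\label{lm:invt}
On a pseudoisotopy,
\begin{equation}\label{eq:var}
d\p^{\gt,\bt}(\theta_m)=(-1)^{|\theta_m|}G_m(\gt),\qquad d\Omega(\gt,\bt)=\int_L\q^{\gt}_{\emptyset,0}.
\end{equation}
The class $[\gamma]$, the integral $\int_Lb$ and the periods $p_0,\ldots,p_\rho$ are gauge invariant. So are $\Omega$ and $\p(\theta_m)$ modulo $Q$. If $[L]=0$, then $\Ob$ is gauge invariant.
\end{lm}

\begin{proof}
We have $F=\ct\cdot1$, $\int_L1=0$ and $\int_L\co(\theta_m)=0$. So~\eqref{eq:var} follows from~\eqref{eq:dp} and~\eqref{eq:master}. Its right-hand sides have coefficients in $Q$, which gives the invariance modulo $Q$. For $m=0$ it reads $d\int_L\bt=\int_L\gt=0$, so $\int_Lb$ is invariant. Also $j_1^*\gt-j_0^*\gt=d(j_1^*h\gt)$ with $j_1^*h\gt\in\mI_Q\Ah$, so $[\gamma]$ is invariant.

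It remains to treat $p_m$ and $\Ob$ when $[L]=0$. For a closed form $\eta$ on $I\times X$, Stokes' theorem gives
\[
d\int_\Sigma\eta=(-1)^{|\eta|+n+1}\int_L\eta .
\]
Apply this to $\q^{\gt}_{\emptyset,1}(\theta_m)$ and $\q^{\gt}_{\emptyset,0}$, which have degrees $|\theta_m|+2$ and $4$. Together with~\eqref{eq:var}, it gives $dp_m=0$ and $d\Ob=0$ on $I$.
\end{proof}

\subsection{Surjectivity of the classifying map}\label{ssec:surj}

Fix $J$, and fix a graded linear map $x\mapsto\gamma_x$ choosing closed representatives for $\Hh/\Theta$. Write a point of the target of $\Xi$ as $z=(x,y)$, with $y=(y_0,\ldots,y_\rho)$. For
\[
\vartheta\in(\mI_R\Theta)_2,\qquad c\in(\mI_R)_2,\qquad b\in(\mI_RA^*(L))_1,
\]
put $\gamma=\gamma_x+\vartheta$ and define
\[
\Phi_x(\vartheta,c,b)=\Big(\pi\big(F(\gamma,b)-c\cdot1\big),\ \pi b,\ \pi_Wb,\ \big(p_m(\gamma,b)\big)_{m=0}^\rho\Big).
\]

\begin{lm}\label{lm:Phi}
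The map $\Phi_x$ is a bijection onto
\[
(\mI_R(V\oplus\cD))_2\oplus(\mI_R(V\oplus\cD))_1\oplus(\mI_RW)_1\oplus\bigoplus_{m=0}^\rho(\mI_R)_{1-n+|\theta_m|}.
\]
\end{lm}

\begin{proof}
By~\eqref{eq:zero}, $\Phi_x$ differs by a contracting map from the linear map
\[
(\vartheta,c,b)\longmapsto\Big(db-i^*\vartheta-c\cdot1,\ \pi b,\ \pi_Wb,\ \Big(\int_L\theta_m\wedge b+(-1)^n\int_\Sigma\theta_m\wedge\vartheta\Big)_m\Big).
\]
This map acts on the coefficient of each monomial separately, and it is triangular. By~\eqref{eq:iso}, its first component corresponds bijectively to $\vartheta$, $c$ and the $\cN$ part of $b$. The next two components are the $V\oplus\cD$ and $W$ parts of $b$. With all these fixed, the last component corresponds bijectively to the $P'$ part of $b$. So Lemma~\ref{lm:inv} applies.
\end{proof}

For $w\in(\mI_RW)_1$, let $(\vartheta,c,b)=\Phi_x^{-1}(0,0,w,y)$, and define
\[
\gamma(z,w)=\gamma_x+\vartheta,\qquad b(z,w)=b,\qquad\kappa(z,w)=\pi_WF(\gamma_x+\vartheta,b).
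\]
We may carry this out over the coefficient ring whose variables are the coordinates of $(z,w)$. By the uniqueness in Lemma~\ref{lm:Phi}, the result over any other ring is obtained by substitution. So these three maps are formal power series over $\Lambda$.

\begin{prop}\label{prop:surj}
The pair $(\gamma(z,w),b(z,w))$ is bounding if and only if $\kappa(z,w)=0$, and then its image under $\Xi$ is $z$.
\end{prop}

\begin{proof}
If the pair is bounding, then $\kappa=0$ because $1\in V$. Conversely, suppose $\kappa=0$ and put $E=F-c\cdot1$. Then $\pi E=\pi_WE=0$, so the coefficients of $E$ lie in $P'\oplus\cN$. By Lemma~\ref{lm:obs}, a leading coefficient of $E$ is closed, hence lies in $P'$, and its class lies in $P^\perp$. Since $P'\cap P^\perp=0$, we conclude that $E=0$. The value of $\Xi$ is $z$ by construction.
\end{proof}

\subsection{Injectivity of the classifying map}

\begin{prop}\label{prop:inj}
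Let $(\gamma,b)$ be a bounding pair with respect to any $J_0\in\J$, and let $z=\Xi(\gamma,b)$. Then $(\gamma,b)$ is gauge equivalent to $(\gamma(z,w),b(z,w))$ for some $w$.
\end{prop}

\begin{proof}
Write $z=(x,y)$ and choose a path from $J_0$ to $J$. Since $[\gamma]\equiv x$ modulo $\Theta$, there are $\xi_0\in(\mI_R\Ah)_1$ and $\vartheta\in(\mI_R\Theta)_2$ with $\gamma+d\xi_0=\gamma_x+\vartheta$. Apply Proposition~\ref{prop:flow} with
\[
\xi=\xi_0+\chi,\qquad\chi\in(\mI_R\Theta)_1,\qquad a\in(\mI_R\cN)_0,\qquad e\in(\mI_R)_1.
\]
As $\chi$ is closed, the endpoint is $(\gamma_x+\vartheta,b_1)$ for all such parameters. The map $(a,\chi,e)\mapsto\pi b_1$ is the sum of the isomorphism~\eqref{eq:iso} and a contracting map. So we can choose the parameters with $\pi b_1=0$. By Lemma~\ref{lm:invt}, the endpoint has periods $y$. Therefore $\Phi_x(\vartheta,c,b_1)=(0,0,w,y)$ with $w=\pi_Wb_1$. Lemma~\ref{lm:Phi} identifies the endpoint with $(\gamma(z,w),b(z,w))$.
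\end{proof}

\subsection{Necessity of the rank condition}\label{ssec:nec}

Suppose $L$ admits a bounding pair. Setting all variables to zero, we obtain a bounding pair $(\gamma,b)$ over $\Lambda$, which we fix. We study its first order deformations. All elements below are homogeneous. Let $C=A^*(L)_\Lambda$ and
\begin{align*}
\cV&=\delta C+\{\co(\eta):\eta\in\Ah_\Lambda,\ d\eta=0\},\\
\cK&=\Big\{a\in C:\ \delta a=0,\ \int_L\co(\theta)\wedge a=0\text{ for all }\theta\in Z\Big\}.
\end{align*}
Here $Z$ is the set of all closed forms on $X$ if $[L]=0$, and $Z=\{1\}$ if $[L]\neq0$. Given $a\in C$, let $\ep$ denote a variable of degree $1-|a|$ with $\ep^2=0$.

\begin{lm}\label{lm:trivial}
If $(\gamma,b+\ep a)$ is a bounding pair gauge equivalent to $(\gamma,b)$ over $\Lambda[\ep]/(\ep^2)$, then $a\in\cV$.
\end{lm}

\begin{proof}
Write a pseudoisotopy from $(\gamma,b)$ to $(\gamma,b+\ep a)$ as $(\gt+\ep\tilde\eta,\bt+\ep\tilde a)$, with scalar $\ct+\ep\tilde e$. Then $(\gt,\bt)$ is a pseudoisotopy over $\Lambda$; call its operators $\tilde\delta$ and $\tilde\co$. The forms $\tilde\eta$ and $\tilde e$ are closed and vanish at both ends, while $j_0^*\tilde a=0$ and $j_1^*\tilde a=a$. The coefficient of $\ep$ in the defining equation is
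\[
(-1)^{|\ep|}\tilde\delta\tilde a+\tilde\co(\tilde\eta)=\tilde e\cdot1=-\tilde\co(\tilde e\cdot1).
\]
So $\tilde\delta\tilde a=\tilde\co(\psi)$, where $\psi$ is closed, vanishes at both ends, and satisfies $\int_L\psi=0$. It follows that $\psi=dh\psi$, and that $\eta=j_1^*h\psi$ is a closed element of $\Ah_\Lambda$. By Lemma~\ref{lm:linear}(a), the element $u=\tilde a-\tilde\co(h\psi)$ of $\ker j_0^*$ satisfies $\tilde\delta u=0$.

On $\ker j_0^*$, the operator $B=\tilde\delta h+h\tilde\delta$ is the identity plus a contracting map. So it is invertible, and it commutes with $\tilde\delta$. Hence $u=\tilde\delta hB^{-1}u$. Restricting to $\tau=1$ gives $a-\co(\eta)\in\delta C$.
\end{proof}

\begin{lm}\label{lm:VK}
$\cV\subset\cK$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:linear}, $\delta$ annihilates $\cV$, and $\int_L\co(\theta)\wedge\delta a=0$ for closed $\theta$. It remains to show that $\int_L\co(\theta)\wedge\co(\eta)=0$ for $\theta\in Z$ and closed $\eta\in\Ah_\Lambda$. For $\theta=1$ this follows from~\eqref{eq:top}.

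Suppose $[L]=0$, and put $F'=F(\gamma+\ep_1\theta+\ep_2\eta,b)$, where $\ep_1,\ep_2$ have square zero and the appropriate degrees. Closed forms on $X$ integrate to zero over $L$. So~\eqref{eq:master} and~\eqref{eq:top} give $\int_LF'\wedge F'=\int_LF'=0$, and hence $\int_L(F'-c\cdot1)^2=0$. The coefficient of $\ep_1\ep_2$ in this integral is $\pm2\int_L\co(\theta)\wedge\co(\eta)$.
\end{proof}

The next lemma says that if $\cV=\cK$, then disk contributions cannot make $\cV$ larger than its classical counterpart $V\oplus\cD$.

\begin{lm}\label{lm:sat}
Suppose $\cV=\cK$. Then $\pi$ is injective on $\cV$, and
\[
\cV=\delta(\cN_\Lambda)+\co\big((\Theta\oplus\R\cdot1)_\Lambda\big).
\]
\end{lm}

\begin{proof}
Suppose $v\in\cV$ is nonzero and $\pi v=0$. Let $T^\beta$ be a monomial of least valuation in $v$. Then $v'=T^{-\beta}v$ belongs to $C$ and has valuation zero. The equations defining $\cK$ are $\Lambda$-linear, and multiplication by $T^\beta$ is injective. So $v'\in\cK=\cV$. By~\eqref{eq:zero}, the coefficients of valuation zero of any element of $\cV$ lie in $V\oplus\cD$. This contradicts $\pi v'=0$, and proves the first claim.

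By~\eqref{eq:iso} and Lemma~\ref{lm:inv}, the map $(g,\vartheta)\mapsto\pi(\delta g+\co(\vartheta))$ takes $\cN_\Lambda\oplus(\Theta\oplus\R\cdot1)_\Lambda$ onto $(V\oplus\cD)_\Lambda$. So the second claim follows from the first.
\end{proof}

\begin{prop}\label{prop:nec}
If $W\neq0$, then $\Xi$ is not injective over some ring $\Lambda[\ep]/(\ep^2)$. If in addition $[L]=0$, then there is a bounding pair $(\gamma,b+\ep a)$, inequivalent to $(\gamma,b)$, with the same $c$, the same $\Omega$, and the same $\p(\theta)$ for all closed $\theta$.
\end{prop}

\begin{proof}
First suppose there is $a\in\cK\setminus\cV$. Since $\delta a=0$, the pair $(\gamma,b+\ep a)$ is bounding, with the same $c$. Since $1\in Z$, we have $\int_La=0$. By Lemma~\ref{lm:linear}(b), the values of $\Omega$ and of $\p(\theta)$ for $\theta\in Z$ are unchanged, and so is $\Xi$. By Lemma~\ref{lm:trivial}, the two pairs are inequivalent. This gives both assertions.

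By Lemma~\ref{lm:VK}, the remaining possibility is $\cV=\cK$. Assume this, and choose a nonzero homogeneous $w\in W$.

\emph{The case $[L]=0$.} We derive a contradiction. The map $g\mapsto(dg,(\int_L\theta_m\wedge g)_m)$ is an isomorphism from $P'\oplus\cN$ to $\cD\oplus\R^{r+1}$. So Lemma~\ref{lm:inv} gives $a\in w+(P'\oplus\cN)_\Lambda$ with
\[
\pi_\cD\delta a=0,\qquad\int_L\co(\theta_m)\wedge a=0\quad\text{for }0\le m\le r.
\]
By~\eqref{eq:orth}, $\delta a$ pairs trivially with $\cN$. Hence $a$ pairs trivially with $\delta(\cN_\Lambda)$ and, by Lemma~\ref{lm:sat}, with all of $\cV$. In particular $a$ pairs trivially with $\delta C$, which forces $\delta a=0$. It also pairs trivially with $\co(\theta)$ for every closed $\theta$, since closed forms lie in $\Ah$ when $[L]=0$. Thus $a\in\cK=\cV$. But $a\neq0$ and $\pi a=0$, contrary to Lemma~\ref{lm:sat}.

\emph{The case $[L]\neq0$.} By Lemma~\ref{lm:sat}, we can write
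\[
\delta w=\delta g+\co(\vartheta)+e\cdot1,\qquad g\in\cN_\Lambda,\quad\vartheta\in\Theta_\Lambda,\quad e\in\Lambda.
\]
Put $a=w-g$. Then $(\gamma-(-1)^{|\ep|}\ep\vartheta,\ b+\ep a)$ is a bounding pair. Since $\int_La=0$, it has the same image under $\Xi$ as $(\gamma,b)$. If the two were equivalent, the invariance of $[\gamma]$ would give $\vartheta=0$, and then Lemma~\ref{lm:trivial} would give $a\in\cV$. Again $a\ne0$ and $\pi a=0$, contrary to Lemma~\ref{lm:sat}. So $\Xi$ is not injective.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:C}}

The map $\Xi$ is well defined by Lemma~\ref{lm:invt}. Parts (a) and (b) of Theorem~\ref{thm:C} are Propositions~\ref{prop:surj} and~\ref{prop:inj}.

In Theorem~\ref{thm:A}, the implication (a)$\Rightarrow$(b) is the case $W=0$ of Theorem~\ref{thm:C}. The implication (b)$\Rightarrow$(c) holds because the target of $\Xi$ is nonempty. Proposition~\ref{prop:nec} gives (c)$\Rightarrow$(a) and the last assertion. \qed

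\section{The incompressible case}

We now prove Theorem~\ref{thm:B}. Here $V=H^{<n}(L)$, and $Q$ is either of the two rings. The space $\Theta$ maps isomorphically onto $\bigoplus_{0<j<n}H^j(L)$. So the pairing $\int_L\vartheta\wedge\vartheta'$ is nondegenerate on $\Theta$.

\subsection{Preliminaries}

For a closed $\gt$ over a path, $G_m(\gt)$ is a closed form on $I$. Taking $\gt=\gamma+d(\tau\xi)$ shows that $G_m(\gamma)$ depends only on $[\gamma]$, and not on $J$. Hence $\cE_Q$ is well defined. For a bounding pair, \eqref{eq:semireg} with $E=0$ shows that $[\gamma]\in\cE_Q$; compare~\cite[Corollary~4.2]{ST3}. Together with Lemma~\ref{lm:invt}, this shows that the map in Theorem~\ref{thm:B} is well defined.

Fix $x\in(\mI_Q(\Hh/\Theta))_2$. By~\eqref{eq:zero}, the map $\vartheta\mapsto(G_m(\gamma_x+\vartheta))_{m=1}^r$ on $(\mI_Q\Theta)_2$ differs by a contracting map from the isomorphism $\vartheta\mapsto(\int_L\theta_m\wedge\vartheta)_{m=1}^r$. So it has exactly one zero. This proves the last assertion of the theorem.

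Let $\pi_0$ be the projection of $A^*(L)$ onto $\cH^0\oplus\cD$ along $\cH^{>0}\oplus\cN$.

\begin{lm}\label{lm:Psi}
For any $J$ and any closed $\gamma\in(\mI_Q\Ah)_2$, the map
\[
\Psi_\gamma(b)=\Big(\pi_\cD F(\gamma,b),\ \pi_0b,\ \big(\p^{\gamma,b}(\theta_m)\big)_{m=0}^r\Big)
\]
is a bijection from $(\mI_RA^*(L))_1$ to $(\mI_R\cD)_2\oplus(\mI_R(\cH^0\oplus\cD))_1\oplus\bigoplus_{m=0}^r(\mI_R)_{1-n+|\theta_m|}$.
\end{lm}

\begin{proof}
Up to a contracting map, $\Psi_\gamma$ is $b\mapsto(db,\pi_0b,(\int_L\theta_m\wedge b)_m)$. This is an isomorphism, because $d:\cN\to\cD$ is bijective and $\cH^{>0}$ is perfectly paired with $V=H^{<n}(L)$. Apply Lemma~\ref{lm:inv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\subsubsection{Surjectivity of the classifying map}
Let $[\gamma]\in\cE_Q$, and let $y_m\in(\mI_R)_{1-n+|\theta_m|}$ be arbitrary for $0\le m\le r$. Put $b=\Psi_\gamma^{-1}(0,0,y)$, and let $c\cdot1$ be the $\cH^0$ component of $F(\gamma,b)$. The coefficients of $E=F-c\cdot1$ lie in $\cH^{>0}\oplus\cN$. All of $G_0(\gamma),\ldots,G_r(\gamma)$ vanish. So by Lemma~\ref{lm:obs}, a leading coefficient of $E$ would lie in $\cH^{>0}$ and pair trivially with $H^{<n}(L)$, which is impossible. Thus $(\gamma,b)$ is a bounding pair. It satisfies $\int_Lb=y_0$ and $\p^{\gamma,b}(\theta_m)=y_m$ for $m\geq1$.

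\subsubsection{Injectivity of the classifying map}
Let $(\gamma,b)$ and $(\gamma',b')$ be bounding pairs, with respect to $J$ and $J'$, that have the same image. Choose a path from $J$ to $J'$, and $\xi_0\in(\mI_Q\Ah)_1$ with $\gamma'=\gamma+d\xi_0$. For $\chi\in(\mI_Q\Theta)_1$, put $\xi=\xi_0+\chi$ and $\gt=\gamma+d(\tau\xi)$. By~\eqref{eq:var}, along any pseudoisotopy with this $\gt$, the value of $\p(\theta_m)$ changes by
\[
\Delta_m(\chi)=(-1)^{|\theta_m|}j_1^*h\,G_m(\gt)\in\mI_Q.
\]
This does not depend on $\bt$. By~\eqref{eq:zero}, it differs from $\int_L\theta_m\wedge\chi$ by a contracting function of $\chi$. The differences $\p^{\gamma',b'}(\theta_m)-\p^{\gamma,b}(\theta_m)$ lie in $\mI_Q$ by assumption. So Lemma~\ref{lm:inv} lets us fix $\chi$ with
\[
\Delta_m(\chi)=\p^{\gamma',b'}(\theta_m)-\p^{\gamma,b}(\theta_m),\qquad1\le m\le r.
\]
For $m=0$, both sides of this equation vanish.

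Now apply Proposition~\ref{prop:flow} with this $\xi$, with $a\in(\mI_R\cN)_0$ and with $e\in(\mI_R)_1$. The endpoint is $(\gamma',b_1)$. The map $(a,e)\mapsto\pi_0b_1$ is the isomorphism $(a,e)\mapsto da+e\cdot1$ plus a contracting map. So we can arrange that $\pi_0b_1=\pi_0b'$. Both $b_1$ and $b'$ are bounding chains for $\gamma'$ with respect to $J'$, so $\pi_\cD F$ vanishes for both. By the choice of $\chi$, they give the same values of $\p(\theta_m)$. Hence $\Psi_{\gamma'}(b_1)=\Psi_{\gamma'}(b')$, and $b_1=b'$ by Lemma~\ref{lm:Psi}. We have constructed a pseudoisotopy from $(\gamma,b)$ to $(\gamma',b')$. \qed

\begin{thebibliography}{FOOO}

\bibitem[Bl]{Bl} S.~Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972).

\bibitem[F1]{F1} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010).

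\bibitem[F2]{F2} K.~Fukaya, \emph{Counting pseudo-holomorphic discs in Calabi-Yau 3-fold}, Tohoku Math. J. \textbf{63} (2011).

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[GST]{GST} P.~Giterman, J.~P.~Solomon, and S.~B.~Tukachinsky, \emph{Differential forms, open-closed maps, and Gromov-Witten axioms}, arXiv:2509.06034.

\bibitem[He]{He} C.~He, \emph{Localization of equivariant cohomology rings of real Grassmannians}, arXiv:1609.06243.

\bibitem[HH]{HH} A.~Hirschi and K.~Hugtenburg, \emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem[Hu]{H} K.~Hugtenburg, \emph{Open Gromov-Witten invariants from the Fukaya category}, arXiv:2212.08345.

\bibitem[J]{J} D.~Joyce, \emph{Kuranishi homology and Kuranishi cohomology}, arXiv:0707.3572.

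\bibitem[KS]{KS} E.~Kosloff and J.~P.~Solomon, \emph{Point-like non-commutative families of bounding cochains}, arXiv:2511.21682.

\bibitem[LS]{LS} Y.~Lekili and N.~Sheridan, \emph{Rigidity, flexibility, and a sign error}, arXiv:2610.30976.

\bibitem[ST1]{ST1} J.~P.~Solomon and S.~B.~Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms}, J. Symplectic Geom. \textbf{20} (2022), arXiv:1608.01304.

\bibitem[ST2]{ST2} J.~P.~Solomon and S.~B.~Tukachinsky, \emph{Point-like bounding chains in open Gromov-Witten theory}, Geom. Funct. Anal. \textbf{31} (2021), arXiv:1608.02495.

\bibitem[ST3]{ST3} J.~P.~Solomon and S.~B.~Tukachinsky, \emph{Relative quantum cohomology}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:1906.04795.

\bibitem[Ta]{Tak} M.~Takeuchi, \emph{On Pontrjagin classes of compact symmetric spaces}, J. Fac. Sci. Univ. Tokyo Sect.~I \textbf{9} (1962).

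\bibitem[Tu]{T} S.~B.~Tukachinsky, \emph{Open Gromov-Witten theory for cohomologically incompressible Lagrangians}, arXiv:2311.18511.

\end{thebibliography}

\end{document}
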